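# Homotopy theories of categories in which coreflections are trivial cofibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke asked whether delta lenses and split opfibrations are the fibrations and trivial fibrations of an algebraic model structure on Cat. We show that they are not, and then determine every presentable homotopy theory that arises when his algebraic weak factorisation system is allowed to grow. A presentable ∞-category is presented by an algebraic model structure extending that of twisted coreflections and delta lenses if and only if it has a small dense subcategory of objects whose spaces of points are connected. The same criterion governs all model structures on Cat that contract the walking arrow. The main construction is a family of strongly connected categories whose functors, natural transformations and homotopy types can be controlled together.

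## Introduction

Delta lenses [9] and split opfibrations are the right classes of two algebraic weak factorisation systems (AWFS) on $\mathrm{Cat}$. The left class for split opfibrations consists of the split coreflections [3, 11]. Clarke [8] identified the left class for delta lenses as the *twisted coreflections*, and obtained a morphism of AWFS
$$(\mathbb{T}\mathrm{wCoref},\mathbb{L}\mathrm{ens})\longrightarrow(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf}).$$
He asked whether it is an algebraic model structure in the sense of Riehl [18]. The answer is no (Proposition 3). The more substantial question is which homotopy theories of categories have twisted coreflections *among* their algebraic trivial cofibrations, so that their algebraic fibrations are delta lenses with further structure.

In such a theory the functor $\mathbf 2\to\mathbf 1$ is a weak equivalence. This holds in the model structure of Thomason [20], which presents spaces, and in its localisations studied by Cisinski [6]. Schwede [19] found finer examples by testing a functor against strongly connected categories; testing against finite groups gives orbispaces. This paper finds all presentable homotopy theories of this kind.

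### The classification

Write $\Gamma X=\mathrm{Map}(1,X)$ for the space of points of an object $X$. Call an ∞-category *point-connected* if it has a terminal object and $\Gamma X$ is connected for every $X$. Our main result (Theorem 20) says that the following are equivalent for a presentable ∞-category $\mathcal X$.

- It is presented by a model structure on $\mathrm{Cat}$ in which $\mathbf 2\to\mathbf 1$ is a weak equivalence.
- It is presented by an algebraic model structure extending $(\mathbb{T}\mathrm{wCoref},\mathbb{L}\mathrm{ens})$, or even $(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf})$.
- It is obtained from a point-connected ∞-category by freely adjoining nothing, an initial object, or all small coproducts.

In the model structures that we construct, natural transformations are homotopies and every fibration is a retract of a split opfibration. They present spaces, orbispaces, parametrised spectra, and every pointed presentable ∞-category. By contrast, no model structure that contracts $\mathbf 2$ presents ∞-categories, or $G$-spaces for a non-trivial finite group $G$.

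### Rigid categories

The difficult step is to show that each such $\mathcal X$ is a localisation of one of Schwede's homotopy theories. For this we need strongly connected categories with prescribed functors between them.

Embeddings that are full apart from trivial maps are classical for monoids [12, 13, 17], and Przeździecki [16] constructed one for groups. These have one object, and so carry a preferred base point. We need a construction without a base point, in which natural transformations and homotopy types are also under control. It uses one relation for each ordered edge of a graph (Construction 8).

### Opfibrations as fibrations

Moser and Sarazola [15] made Grothendieck fibrations the fibrant objects of a model structure on marked categories over a fixed base. We work in $\mathrm{Cat}$ itself, where we must add a proper class of trivial cofibrations. Such enlargements can fail (Remark 22). Ours succeeds because Thomason's Dwyer maps survive the free opfibration construction.

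### Outline

Section 1 collects background. Section 2 answers Clarke's question and proves that the criterion is necessary. Section 3 constructs the rigid categories, and Section 4 studies presheaves on them. Section 5 builds the model structures and proves the main theorem. Section 6 lists some questions.

### Notation

Connected categories and spaces are non-empty. The functors $\delta_1,\delta_0\colon\mathbf 1\to\mathbf 2$ select $0$ and $1$ respectively. The homotopy type of the nerve $NX$ is $|X|$.

We write $\mathcal S$ for the ∞-category of spaces, $\mathcal P(\mathcal A)$ for presheaves of spaces, and $y$ for the Yoneda embedding. For $P\in\mathcal P(\mathcal A)$ and $Z\colon\mathcal A\to\mathcal S$, the weighted colimit $P\otimes Z$ preserves colimits in each variable. It satisfies $y(a)\otimes Z\simeq Z(a)$ and $P\otimes\mathrm{Map}(a,-)\simeq P(a)$.

## 1. Algebraic model structures and Dwyer maps

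In this section, we state the known results on which the paper depends.

### 1.1. Algebraic model structures

Every AWFS has an underlying weak factorisation system. Its right class consists of the retracts of algebras, and its left class of the maps lifting against all algebras. We use two results of Bourke and Garner [4].

- Morphisms of AWFS correspond contravariantly to concrete double functors between the double categories of algebras.
- On a locally presentable category, every small double category of maps cofibrantly generates an AWFS, and every accessible AWFS arises in this way.

The AWFS $(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf})$ factorises $h\colon A\to Y$ as $A\to h{\downarrow}Y\to Y$, so it is accessible. Adding a set $J$ of functors to its generators gives an AWFS whose algebras are split opfibrations with chosen lifts against $J$.

**Definition 1.** An *algebraic model structure* [18] is a morphism of AWFS from (trivial cofibrations, fibrations) to (cofibrations, trivial fibrations) whose underlying weak factorisation systems form a model structure. It *extends* a given AWFS if its first AWFS receives a morphism from the given one.

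### 1.2. Localisations

A model category *presents* its ∞-categorical localisation. Colimits there are computed by homotopy colimits, mapping spaces are computed by cosimplicial resolutions, and Quillen adjunctions induce adjunctions [7, Chapter 7].

Every small ∞-category receives a localisation functor from a small ordinary category [2]. A localisation functor $q$ is both final and initial, and $q^*$ is fully faithful on presheaves [7, Chapter 7].

An *accessible localisation* is a functor with a fully faithful accessible right adjoint. If a left proper combinatorial model category presents $\mathcal Z$, then each accessible localisation of $\mathcal Z$ is presented by a left Bousfield localisation. This is again left proper and combinatorial, with the same cofibrations [1, 14].

### 1.3. Dwyer maps

A *Dwyer map* is the inclusion of a sieve $A\subseteq B$ such that $A\subseteq A'$ is a split coreflection for some cosieve $A'\subseteq B$. A *Dwyer complex* is a transfinite composite of Dwyer maps. A category is *strongly connected* if it is non-empty and none of its hom-sets is empty. Let $c$ be the left adjoint of the nerve.

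**Lemma 2.**

1. Dwyer maps are stable under pushout and under product with a category. The functor $c\,\mathrm{Sd}^2$ sends boundary and horn inclusions to Dwyer maps of posets, and preserves their homotopy types [20; 19, Proposition 1.1].
2. If $K$ is strongly connected, then $N\mathrm{Fun}(K,-)$ sends pushouts along Dwyer maps to homotopy pushouts [19, Theorem 1.5].

## 2. Constraints on model structures

In this section, we find the restrictions that a model structure on $\mathrm{Cat}$ must satisfy if it is to be compatible with delta lenses.

### 2.1. Clarke's question

**Proposition 3.** *Suppose that the fibrations, or the trivial fibrations, of a model structure on $\mathrm{Cat}$ are exactly the retracts of delta lenses, or exactly the retracts of split opfibrations. Then every functor is a weak equivalence. Moreover, the morphism $(\mathbb{T}\mathrm{wCoref},\mathbb{L}\mathrm{ens})\to(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf})$ is not an algebraic model structure.*

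*Proof.* Every functor $X\to\mathbf 1$ is a split opfibration, which settles the case of trivial fibrations.

In the case of fibrations, $\delta_1$ lifts against every delta lens, so it is a trivial cofibration. By two-out-of-three, $\delta_0$ is a weak equivalence. It is also a discrete opfibration, hence a trivial fibration. So is its pullback $\emptyset\to\mathbf 1$ along $\delta_1$, and therefore so is every $\emptyset\to X$.

If the morphism were an algebraic model structure, every delta lens would thus be a retract of a split opfibration. For a functor $f$, an object $a$ and an arrow $u$ out of $fa$, consider the category of lifts of $u$ at $a$, whose morphisms lie over the identity. For an opfibration it has an initial object, so for a retract of one it is connected. The functor $\{b\leftarrow a\to b'\}\to\mathbf 2$ sending $a$ to $0$ and $b,b'$ to $1$ admits a delta lens structure, but has a disconnected category of lifts. ∎

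### 2.2. A trichotomy

For an ∞-category $\mathcal Y$, let $\mathcal Y^{\triangleleft}$ be the result of freely adjoining an initial object. Let $\mathrm{Fam}(\mathcal Y)$ be the result of freely adjoining small coproducts.

**Proposition 4.** *Let $\mathcal X$ be presented by a model structure on $\mathrm{Cat}$ in which $\mathbf 2\to\mathbf 1$ is a weak equivalence. Then $\mathcal X$ is equivalent to $\mathcal Y$, $\mathcal Y^{\triangleleft}$ or $\mathrm{Fam}(\mathcal Y)$ for a point-connected $\mathcal Y$.*

*Proof.* If $\emptyset\to\mathbf 1$ is a trivial fibration, then so is every $\emptyset\to X$, and $\mathcal X$ is trivial. Otherwise a cofibrant replacement of $\mathbf 1$ is non-empty. Then $\mathbf 1$ is a retract of it, and so is cofibrant. In particular, $\mathbf 1+\mathbf 1$ is a coproduct in $\mathcal X$. Let $\mathcal Y\subseteq\mathcal X$ consist of the objects with connected space of points.

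*Case 1: $\mathbf 1+\mathbf 1\to\mathbf 1$ is a weak equivalence.* The diagonal of each $\Gamma X$ is then an equivalence, so $\Gamma X$ is empty or contractible. Every non-empty category therefore lies in $\mathcal Y$. If $\emptyset$ has a point in $\mathcal X$, then $\mathcal X=\mathcal Y$. If not, no object of $\mathcal Y$ maps to $\emptyset$, and $\mathcal X\simeq\mathcal Y^{\triangleleft}$.

*Case 2: $\mathbf 1+\mathbf 1\to\mathbf 1$ is not a weak equivalence.* The coprojections $i_1,i_2\colon\mathbf 1\to\mathbf 1+\mathbf 1$ are then distinct in the homotopy category. Since $\delta_0$ and $\delta_1$ are equal there, we have a natural function $\pi_0X\to\pi_0\Gamma X$. We claim that it is bijective.

It is injective, since functors to $\mathbf 1+\mathbf 1$ separate components. It is surjective when $X$ is fibrant, since $\mathbf 1$ is cofibrant. It remains to show that a fibrant replacement $r\colon X\to X'$ meets every component of $X'$. Suppose that it misses one. Let $h\colon X'\to\mathbf 1+\mathbf 1$ send that component to $i_2$ and the others to $i_1$. Then $hr$ is constant at $i_1$, so $h$ is constant at $i_1$ in the homotopy category. This gives $i_2=i_1$, a contradiction.

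Weak equivalences are therefore bijective on components, and $\mathcal Y$ consists of the connected categories. Each component of a category is a retract of it. So a cofibrant category is the homotopy coproduct of its components, and every object of $\mathcal X$ is a coproduct of objects of $\mathcal Y$.

Finally, let $K$ and $Y_\alpha$ be connected and cofibrant. A fibrant replacement of $\sum Y_\alpha$ has the form $\sum Y_\alpha\to\sum Y'_\alpha$ with each $Y'_\alpha$ connected. Passing to retracts shows that $Y_\alpha\to Y'_\alpha$ is a fibrant replacement. A cosimplicial resolution $K^\bullet$ of $K$ is degreewise connected, so
$$\mathrm{Cat}\Big(K^\bullet,\sum Y'_\alpha\Big)\cong\sum\mathrm{Cat}(K^\bullet,Y'_\alpha).$$
Thus $\mathrm{Map}(K,-)$ preserves coproducts of objects of $\mathcal Y$, and $\mathcal X\simeq\mathrm{Fam}(\mathcal Y)$. ∎

**Remark 5.** Suppose that $\mathcal Y$ is point-connected and that $\mathcal Y$ or $\mathcal Y^{\triangleleft}$ has coproducts. The two coprojections into $1+1$ are then homotopic, so $1+1\simeq1$ and $\mathcal Y$ is pointed. The first two families thus consist of pointed ∞-categories, possibly with a new initial object.

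**Proposition 6.** *Let $\mathcal X$ be presentable and equal to $\mathcal Y$, $\mathcal Y^{\triangleleft}$ or $\mathrm{Fam}(\mathcal Y)$, with $\mathcal Y$ point-connected. Then $\mathcal X$ has a small dense full subcategory that contains the terminal object and is point-connected.*

*Proof.* Choose $\kappa$ such that $\mathcal X$ is $\kappa$-accessible and $1$ is $\kappa$-compact. Let $\mathcal A$ consist of the $\kappa$-compact objects of $\mathcal X$ that lie in $\mathcal Y$. Let $R\colon\mathcal X\to\mathcal P(\mathcal A)$ be the restricted Yoneda functor, with left adjoint $L$. The counit $LRX\to X$ is invertible for $X\in\mathcal A$.

Any other $\kappa$-compact object is a possibly empty coproduct of objects of $\mathcal Y$, and $R$ preserves this coproduct. Each summand has a point, so it is a retract of the coproduct and lies in $\mathcal A$. The counit is therefore invertible on all $\kappa$-compact objects. Since $LR$ preserves $\kappa$-filtered colimits, it is always invertible. ∎

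## 3. Rigid categories

In this section, we turn connected presheaves into strongly connected categories, in such a way that the only new functors between them are the constant ones.

### 3.1. The category of a coloured graph

**Definition 7.** A *coloured graph* is a connected simple graph with at least one edge, together with a prime $p_x$ for each vertex $x$, such that adjacent vertices have different primes. Morphisms preserve primes and adjacency.

**Construction 8.** For a coloured graph $H$, let $K(H)$ be the following category. Its objects are the vertices, and it is generated by:

- *loops* $x^r\colon x\to x$, for $0<r\in\mathbb Z[1/p_x]$;
- *edge letters* $u_{xy}\colon x\to y$ and $v_{xy}\colon y\to x$, for each ordered pair $(x,y)$ of adjacent vertices.

The relations are
$$x^r\,x^s=x^{r+s},\qquad\qquad v_{xy}\;y^1\;u_{xy}=x^3 .$$
We write $x^0$ for the identity, and $A_x$ for the monoid of all $x^r$.

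The category $K(H)$ is strongly connected and functorial in $H$. Give $x^r$ *length* $r$, and give each edge letter length $1$. The relations preserve total length. Only identities have length $0$, and an arrow of length less than $1$ lies in some $A_x$.

Call a word *normal* if it contains neither two consecutive loops nor a factor $v_{xy}y^1u_{xy}$.

**Lemma 9.**

1. *Each arrow of $K(H)$ is represented by a unique normal word.*
2. *Suppose that $a\,y^s\,b=x^t$, where $x\ne y$ and $s>0$. Then $s\le1$ and $t\ge3$. If $s=1$ and $t=3$, then $x$ and $y$ are adjacent, $a=v_{xy}$ and $b=u_{xy}$.*

*Proof.* (1) Applying the relations from left to right reduces the number of letters. The only overlap between two left-hand sides is $x^rx^sx^t$, which is confluent.

(2) Call $v_{xz}\,w\,u_{xz}$ a *block* if $w$ is a word of loops at $z$ of total length $1$. Consider the concatenations of blocks and loops at $x$. This set of words is closed under both relations in both directions, because a loop inside a block is too short to equal $z^3$. It therefore contains every word representing $x^t$.

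The letter $y^s$ must then lie in a block, and a block has length $3$. Both claims follow. ∎

**Proposition 10.** *For coloured graphs $H$ and $H'$, the functor*
$$\mathrm{Hom}(H,H')+K(H')\longrightarrow\mathrm{Fun}(K(H),K(H')),$$
*given by $K$ on the discrete first summand and by constant functors on the second, is an isomorphism of categories.*

*Proof.* Let $\varphi\colon K(H)\to K(H')$ be a functor. The length of $\varphi(x^r)$ is additive in $r$, so it equals $c_xr$ for some $c_x\ge0$. For small $r$ this forces $\varphi(x^r)=(\varphi x)^{c_xr}$. Every loop is a power of arbitrarily short loops, so the formula holds for all $r$. For adjacent $x$ and $y$ we obtain
$$\varphi(v_{xy})\,(\varphi y)^{c_y}\,\varphi(u_{xy})=(\varphi x)^{3c_x}.\tag{1}$$

If $c_x=0$, then all three factors on the left are identities, and $c_y=0$. Since $H$ is connected, $\varphi$ is then constant.

Otherwise every $c_x$ is positive. From $c_x\mathbb Z[1/p_x]\subseteq\mathbb Z[1/p_{\varphi x}]$ we get $p_{\varphi x}=p_x$. Hence $\varphi x\neq\varphi y$ in (1), and Lemma 9(2) gives $c_y\le1\le c_x$. Exchanging $x$ and $y$ shows that $c_x=c_y=1$. By Lemma 9(2) again, $\varphi x$ and $\varphi y$ are adjacent, and $\varphi$ sends $u_{xy}$ and $v_{xy}$ to the corresponding edge letters. So $\varphi=K(f)$ for a unique graph morphism $f$.

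Now let $\theta\colon\varphi\Rightarrow\psi$ be a natural transformation. If exactly one of the functors is constant, the naturality equation at $x^1$ equates arrows of different lengths, which is impossible. If both are constant, all components of $\theta$ agree, so $\theta$ is an arrow of $K(H')$.

If neither is constant, then $\theta_x(\varphi x)^1=(\psi x)^1\theta_x$. Suppose that the normal form of $\theta_x$ contained an edge letter. The two sides would then have normal forms with different exponents at the right-hand end. So $\theta_x$ lies in $A_{\varphi x}$, and $\varphi=\psi$. Comparing normal forms in the naturality equation at $u_{xy}$ shows that $\theta$ is the identity. ∎

### 3.2. Its homotopy type

Let $Y(H)$ be the CW complex obtained from $\sum_x|A_x|$ by attaching a 1-cell for each edge letter and a 2-cell for each relation $v_{xy}y^1u_{xy}=x^3$. The next argument is a simple case of Brown's collapsing method [5].

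**Lemma 11.** *There is an equivalence $Y(H)\simeq|K(H)|$, natural in $H$.*

*Proof.* For each object $z$, build a complex $\widetilde Y(z)$ in three steps.

1. For each $x$, take the classifying space of the category whose objects are the arrows $w\colon x\to z$, with a morphism $wa\to w$ for each $a\in A_x$.
2. For each $w\colon x\to z$ and each edge letter $g$ with codomain $x$, attach a 1-cell $(w,g)$ from $wg$ to $w$.
3. For each $w\colon x\to z$ and each neighbour $y$ of $x$, attach a 2-cell $(w,y)$ between the 1-cell $wx^3\to w$ and the path
$$wv_{xy}y^1u_{xy}\to wv_{xy}y^1\to wv_{xy}\to w.$$

Postcomposition makes $\widetilde Y$ a functor on $K(H)$. It is built from free cells $K(H)(x,-)\times D^n$, and its colimit is $Y(H)$. We therefore have natural maps
$$Y(H)\xleftarrow{\ \simeq\ }\operatorname{hocolim}\widetilde Y\longrightarrow|K(H)|,$$
and it suffices to show that each $\widetilde Y(z)$ is contractible.

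By Lemma 9(1), the right $A_x$-set $K(H)(x,z)$ is free on the normal words whose rightmost letter is not a loop. Each component in step 1 is thus contractible. Collapse each to a point, leaving one vertex for each such word.

Represent arrows $w$ by normal words. The 1-cells $(w,g)$ with $wg$ normal form a spanning tree rooted at the empty word. The remaining 1-cells are the $(wv_{xy}y^1,u_{xy})$, one for each 2-cell $(w,y)$. The boundary of that 2-cell traverses this 1-cell once and otherwise lies in the tree. So the complex is contractible. ∎

### 3.3. From presheaves to graphs

We adapt the standard encoding of relational structures by graphs [17], giving each element its own copy of a rigid relation.

Let $\mathcal J$ be a small category with set of morphisms $M$. By the theorem of Vopěnka, Pultr and Hedrlín [21], there is a binary relation $\rho$ on $M$ that is preserved by no self-map other than the identity.

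**Construction 12.** Let $P$ be a connected set-valued presheaf on $\mathcal J$. Take a vertex $(\xi,f)$ for each element $\xi$ of $\sum_jP(j)$ and each $f\in M$. Draw directed edges of three types:

1. $(\xi,f)\to(\xi,g)$ for all $f,g\in M$;
2. $(\xi,f)\to(\xi,g)$ for $(f,g)\in\rho$;
3. $(\xi,f)\to(\xi\cdot f,1_i)$ for $f\colon i\to j$ and $\xi\in P(j)$.

Colour these vertices $2$. Replace each directed edge by an undirected path with two new interior vertices. Colour these, in order, $3,5$ or $7,11$ or $13,17$ according to the type of the edge. The result is a coloured graph $H(P)$, functorial in $P$.

**Theorem 13.** *Let $\mathcal C$ be a small full subcategory of the connected set-valued presheaves on $\mathcal J$, containing $\mathcal J$ as the representables. There is a functor $K\colon\mathcal C\to\mathrm{Cat}$ with strongly connected values and the following properties.*

1. *The natural functor $\mathcal C(c',c)+Kc\to\mathrm{Fun}(Kc',Kc)$ is an isomorphism.*
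2. *Put $Z(c)=|Kc|$. If a map in $\mathcal P(\mathcal C)$ is an equivalence at each object of $\mathcal J$, then $-\otimes Z$ sends it to an equivalence.*

*Proof.* Put $Kc=K(H(c))$.

(1) A morphism $H(P)\to H(P')$ is the same as a map of the vertices of colour $2$ that preserves the three types of directed edge. By type 1, it sends each set $\{\xi\}\times M$ into some $\{\xi'\}\times M$. By type 2, it is the identity on $M$. If $\xi\in P(j)$, then the type 3 edge at $(\xi,1_j)$ forces $\xi'\in P'(j)$. The other type 3 edges give $(\xi\cdot f)'=\xi'\cdot f$. So $H$ is fully faithful, and Proposition 10 applies.

(2) The functors $\mathcal C\to\mathcal S$ having the stated property of $Z$ are closed under colimits. They include the evaluations $c\mapsto c(j)=\mathcal C(j,c)$.

The vertices of $H(c)$ of a given colour form, as a functor of $c$, a coproduct of evaluations. So do the ordered adjacent pairs with given colours. By Lemma 11, $Z$ is obtained by two homotopy pushouts from coproducts of such functors multiplied by fixed spaces. Hence it has the property. ∎

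## 4. Presheaves on strongly connected categories

For a set $\mathcal K$ of small categories, let $\mathcal O(\mathcal K)$ be the ∞-category with objects $\mathcal K$ and mapping spaces $|\mathrm{Fun}(K',K)|$. In this section, we show that presheaves on any small point-connected ∞-category form a localisation of some $\mathcal P(\mathcal O(\mathcal K))$.

Given a small category $\mathcal C$ with terminal object $t$ and a full subcategory $\mathcal J$, put
$$\mathcal M(\mathcal C,\mathcal J)=\{P\in\mathcal P(\mathcal C)\mid P(t)\to P(j)\text{ is an equivalence for all }j\in\mathcal J\}.$$
This subcategory is closed under limits and colimits.

### 4.1. Resolving a point-connected ∞-category

**Lemma 14.** *Let $\mathcal A$ be a small point-connected ∞-category. There are $\mathcal C$ and $\mathcal J$ as above such that:*

1. *the functor $c\mapsto\mathcal C(-,c)|_{\mathcal J}$ is fully faithful, and its values are connected presheaves;*
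2. *there is a fully faithful functor $\mathcal P(\mathcal A)\to\mathcal M(\mathcal C,\mathcal J)$ preserving limits and colimits.*

*Proof.* Choose a localisation $q\colon S\to\mathcal A$ with $S$ a small category. We may assume that $S$ has a terminal object $t$ with $qt=1$, by passing to the composite localisation $S^{\triangleright}\to\mathcal A^{\triangleright}\to\mathcal A$.

Let $\pi\colon\mathcal E\to S$ be the left fibration classified by $\Gamma q$. Choose a localisation $\mathcal J_0\to\mathcal E$ with $\mathcal J_0$ a small category, and put $\mathcal J=\mathcal J_0\times\omega$, where $\omega$ is the ordered set of natural numbers. Then $\mathcal J\to\mathcal E$ is again a localisation.

Let $p\colon\mathcal J\to S$ be the composite with $\pi$. An object of $\mathcal E$ over $s$ is a point of $qs$. These points form a natural transformation $\theta$ from the constant functor at $1$ to $qp$.

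The inclusion of the fibre $\Gamma qs$ in $\pi{\downarrow}s$ is a right adjoint, and hence final. This has two consequences for a presheaf $Q$ on $S$.

- **(a)** We have $(p_*p^*Q)(s)\simeq\mathrm{Map}(\Gamma qs,Q(s))$. Since $\Gamma qs$ is connected, $p^*$ is fully faithful on set-valued presheaves.
- **(b)** The map $\operatorname{colim}p^*Q\to(q_!Q)(1)$ induced by $\theta$ is an equivalence. Indeed, both sides preserve colimits in $Q$, and for $Q=y(s)$ the map is $|\pi{\downarrow}s|\simeq\Gamma qs$.

Let $\mathcal C$ be the collage of $p$. It contains $\mathcal J$ and $S$ as complementary full subcategories, with $\mathcal C(j,s)=S(pj,s)$ and $\mathcal C(s,j)=\emptyset$. The object $t$ is terminal in $\mathcal C$.

(1) The functor sends $j$ to $y(j)$, and $s$ to $p^*y(s)$. The latter is connected by (b). Full faithfulness on maps out of $j$ is the Yoneda lemma, and on maps $s\to s'$ it is (a). There is no map $p^*y(s)\to y(j)$. Indeed, the source has elements at objects with arbitrarily large $\omega$-coordinate, and the target does not.

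(2) The collage is the ∞-categorical pushout $(\mathcal J\times\mathbf 2)+_{\mathcal J}S$; see [14, Section 3.2.2]. So the constant functor at $1$, the functor $q$ and the transformation $\theta$ define a functor $F\colon\mathcal C\to\mathcal A$. The restriction $F^*$ preserves limits and colimits, and lands in $\mathcal M(\mathcal C,\mathcal J)$.

The pushout also describes a presheaf on $\mathcal C$ as a presheaf $Q$ on $S$, a presheaf $Q'$ on $\mathcal J$, and a map $p^*Q\to Q'$. Writing $\underline B$ for a constant presheaf on $\mathcal J$, we obtain
$$\mathrm{Map}(F^*X,F^*Y)\simeq\mathrm{Map}(q^*X,q^*Y)\times_{\mathrm{Map}(p^*q^*X,\,\underline{Y(1)})}\mathrm{Map}\big(\underline{X(1)},\underline{Y(1)}\big).$$

Since $q_!q^*X\simeq X$, statement (b) gives $\operatorname{colim}p^*q^*X\simeq X(1)$. Taking $X$ terminal shows that $|\mathcal J|$ is contractible. So $p^*q^*X\to\underline{X(1)}$ induces an equivalence on colimits, and the second leg of the pullback is an equivalence. Therefore
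$$\mathrm{Map}(F^*X,F^*Y)\simeq\mathrm{Map}(q^*X,q^*Y)\simeq\mathrm{Map}(X,Y).$$
∎

### 4.2. Removing the constant functors

Take $\mathcal C$ and $\mathcal J$ as in Lemma 14, and $K$ as in Theorem 13. Let $\mathcal K$ consist of $\mathbf 1$ and the categories $Kc$. Write $\mathcal O=\mathcal O(\mathcal K)$, and let $i\colon\mathcal C\to\mathcal O$ be induced by $K$. Put
$$\mathcal L=\{X\in\mathcal P(\mathcal O)\mid X(\mathbf 1)\to X(Kj)\text{ is an equivalence for all }j\in\mathcal J\cup\{t\}\}.$$
This subcategory is also closed under limits and colimits.

**Lemma 15.** *Restriction $i^*\colon\mathcal L\to\mathcal M(\mathcal C,\mathcal J)$ is an equivalence.*

*Proof.* The functor is conservative, since $X(\mathbf 1)\simeq X(Kt)$ for $X\in\mathcal L$. It suffices to construct a left adjoint with invertible unit.

For $P\in\mathcal P(\mathcal C)$ there are natural equivalences
$$(i_!P)(\mathbf 1)\simeq P\otimes Z,\qquad (i_!P)(Kc)\simeq P(c)+(P\otimes Z).\tag{2}$$
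The two summands are included by the unit and by restriction along $Kc\to\mathbf 1$. These formulae hold for representables by Theorem 13(1), and hence in general because both sides preserve colimits.

Let $P\in\mathcal M(\mathcal C,\mathcal J)$ and $B=P(t)$. The canonical map $b\colon B\times y(t)\to P$ is an equivalence on $\mathcal J$. By Theorem 13(2), $b\otimes Z$ is an equivalence. Define $\Lambda P$ as the pushout of
$$i_!P\xleftarrow{\ i_!b\ }B\times y(Kt)\longrightarrow B\times y(\mathbf 1).$$

At $\mathbf 1$ the left-hand map is $b\otimes Z$, so $\Lambda P(\mathbf 1)\simeq B$. At $Kc$, by (2), the left-hand map is the sum of $b_c\colon B\to P(c)$ and an equivalence. The right-hand map restricts to the identity on the summand $B$. So
$$\Lambda P(Kc)\simeq P(c)+_BB\simeq P(c).$$

Thus $P\to i^*\Lambda P$ is an equivalence, and $\Lambda P(\mathbf 1)\to\Lambda P(Kc)$ is identified with $b_c$. In particular, $\Lambda P\in\mathcal L$.

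For $X\in\mathcal L$, the functor $\mathrm{Map}(-,X)$ inverts the right-hand map of the span. Hence $\mathrm{Map}(\Lambda P,X)\simeq\mathrm{Map}(P,i^*X)$, as required. ∎

**Theorem 16.** *Let $\mathcal X$ be a presentable ∞-category with a small dense point-connected full subcategory $\mathcal A$. Then $\mathcal X$ is an accessible localisation of $\mathcal P(\mathcal O(\mathcal K))$ for a set $\mathcal K$ of strongly connected categories.*

*Proof.* By density and Lemmas 14 and 15, each functor in
$$\mathcal X\longrightarrow\mathcal P(\mathcal A)\longrightarrow\mathcal M(\mathcal C,\mathcal J)\simeq\mathcal L\longrightarrow\mathcal P(\mathcal O)$$
is fully faithful, accessible and limit-preserving. The composite has a left adjoint by the adjoint functor theorem. ∎

## 5. The algebraic model structures

In this section, we present every accessible localisation of $\mathcal P(\mathcal O(\mathcal K))$ by an algebraic model structure on $\mathrm{Cat}$, and then assemble the classification.

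### 5.1. Testing against strongly connected categories

Fix a set $\mathcal K$ of strongly connected small categories. Define $\Phi\colon\mathrm{Cat}\to\mathcal P(\mathcal O(\mathcal K))$ by $\Phi X=|\mathrm{Fun}(-,X)|$. Natural transformations become homotopies under $\Phi$, so $\Phi$ inverts split coreflections.

The functor $\Phi$ preserves coproducts. A functor from a strongly connected category to the union of a chain of sieves lands in one of them. Together with Lemma 2(2), this gives:

> (∗) The functor $\Phi$ sends pushouts along Dwyer complexes to pushouts, and transfinite composites of Dwyer complexes to colimits.

The following result is due to Schwede [19] for finite test categories, and he notes that finiteness is inessential. Our test categories are infinite, so we include a proof.

**Proposition 17.** *There is a left proper combinatorial model structure on $\mathrm{Cat}$ whose weak equivalences are the functors inverted by $\Phi$, and whose generating cofibrations form a set $I$ of Dwyer maps. It presents $\mathcal P(\mathcal O(\mathcal K))$ by means of $\Phi$.*

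*Proof.* Transfer the model structure on $\prod_{K\in\mathcal K}\mathrm{sSet}$ along the right adjoint $X\mapsto(\mathrm{Ex}^2N\mathrm{Fun}(K,X))_K$. The generating cofibrations and trivial cofibrations are the images of boundary and horn inclusions under the functors $K\times c\,\mathrm{Sd}^2(-)$. They are Dwyer maps by Lemma 2(1).

For a poset $T$ and $K'\in\mathcal K$ we have $\mathrm{Fun}(K',T)\cong T$. So $\Phi$ inverts the generating trivial cofibrations. By (∗), it inverts the cell complexes built from them, and the transferred structure exists. Cofibrations are retracts of Dwyer complexes, so (∗) also gives left properness.

Let $\overline\Phi$ be the induced functor on the presented ∞-category. It preserves coproducts and pushouts, hence all colimits. The Quillen adjunctions give natural equivalences
$$\mathrm{Map}(K,X)\simeq|\mathrm{Fun}(K,X)|\simeq\mathrm{Map}(\overline\Phi K,\overline\Phi X),$$
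which preserve the identity of $K$. By the Yoneda lemma, the composite is the map induced by $\overline\Phi$.

Every object is equivalent to a cell complex, and so is built from $\mathcal K$ by colimits. Hence $\overline\Phi$ is fully faithful. Its image contains the representables and is closed under colimits, so it is an equivalence. ∎

### 5.2. Making the fibrations split

Fix an accessible localisation $L\colon\mathcal P(\mathcal O(\mathcal K))\to\mathcal X$, and let $W$ be the class of functors inverted by $L\Phi$. Left Bousfield localisation gives a combinatorial model structure presenting $\mathcal X$. It has weak equivalences $W$, generating cofibrations $I$, and a set $J$ of generating trivial cofibrations.

Each trivial cofibration is a retract of a relative $I$-cell complex lying in $W$. We may therefore assume that $J$ consists of Dwyer complexes. By (∗), the Dwyer complexes in $W$ are closed under pushout and transfinite composition.

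**Lemma 18.** *Every functor $f\colon X\to Y$ factorises as a member of $W$ followed by a split opfibration with the right lifting property against $J$.*

*Proof.* For a category $A$ over $Y$, write $A{\downarrow}Y$ for the free split opfibration on it. We first show that $-{\downarrow}Y$ preserves Dwyer maps.

Let $A\subseteq A'\subseteq B$ exhibit a Dwyer map, with right adjoint $r\colon A'\to A$ and counit $\varepsilon$, and let $h\colon B\to Y$. Then $A{\downarrow}Y$ is a sieve and $A'{\downarrow}Y$ is a cosieve in $B{\downarrow}Y$. The required coreflection sends $(b,\beta)$ to $(rb,\beta\circ h\varepsilon_b)$.

The functor $-{\downarrow}Y$ preserves colimits of chains, so it also preserves Dwyer complexes. Moreover, each $A\to A{\downarrow}Y$ is a split coreflection and so lies in $W$. It follows that for $j\colon A\to B$ in $J$ and any $B\to Y$, the functor $j{\downarrow}Y$ is a Dwyer complex in $W$.

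The category of split opfibrations over $Y$, with cleavage-preserving functors, is equivalent to $[Y,\mathrm{Cat}]$. It is therefore locally presentable. Its forgetful functor to $\mathrm{Cat}$ preserves colimits, since the Grothendieck construction of $G$ is the coend $\int^{d\in Y}(d{\downarrow}Y)\times Gd$.

In this category, apply the small object argument for the set of all maps $j{\downarrow}Y$ to the map $X{\downarrow}Y\to Y$. We obtain
$$X\longrightarrow X{\downarrow}Y\longrightarrow E\longrightarrow Y.$$
The first functor is a split coreflection. The second is a transfinite composite of pushouts of maps $j{\downarrow}Y$. Both lie in $W$. The third is a split opfibration, and it lifts against $J$ by adjunction. ∎

**Proposition 19.** *There is an algebraic model structure on $\mathrm{Cat}$ with weak equivalences $W$ that extends $(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf})$.*

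*Proof.* By Section 1.1, there are two AWFS whose algebras are the split opfibrations with chosen lifts against $J$ and against $I\sqcup J$ respectively. Forgetting lifts gives morphisms of AWFS from $(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf})$ to the first, and from the first to the second. Write $(\mathsf{TC},\mathsf F)$ and $(\mathsf C,\mathsf{TF})$ for the underlying weak factorisation systems.

A map in $\mathsf{TC}$ lifts against the second factor in its factorisation from Lemma 18. It is therefore a retract of the first factor, and $\mathsf{TC}\subseteq W$.

Maps lifting against $I$ lie in $W$, so $\mathsf{TF}\subseteq\mathsf F\cap W$. Conversely, let $g\in\mathsf F\cap W$. Factorise it as $g=eh$, with $h\in\mathsf{TC}$ and $e$ an algebra for the first AWFS. Then $e$ lies in $W$ and lifts against $J$, so it also lifts against $I$. Since $e$ is a split opfibration, $e\in\mathsf{TF}$. As $g$ is a retract of $e$, we conclude that $\mathsf{TF}=\mathsf F\cap W$.

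Finally, let $g\in\mathsf C\cap W$, and factorise it in the same way. Then $e\in\mathsf F\cap W=\mathsf{TF}$, so $g$ is a retract of $h$. Hence $\mathsf{TC}=\mathsf C\cap W$, and we have a model structure. ∎

### 5.3. The main theorem and corollaries

**Theorem 20.** *For a presentable ∞-category $\mathcal X$, the following are equivalent.*

1. *$\mathcal X$ is presented by an algebraic model structure on $\mathrm{Cat}$ extending $(\mathbb{C}\mathrm{oref},\mathbb{S}\mathrm{Opf})$.*
2. *$\mathcal X$ is presented by an algebraic model structure on $\mathrm{Cat}$ extending $(\mathbb{T}\mathrm{wCoref},\mathbb{L}\mathrm{ens})$.*
3. *$\mathcal X$ is presented by a model structure on $\mathrm{Cat}$ in which $\mathbf 2\to\mathbf 1$ is a weak equivalence.*
4. *$\mathcal X$ is equivalent to $\mathcal Y$, $\mathcal Y^{\triangleleft}$ or $\mathrm{Fam}(\mathcal Y)$ for a point-connected $\mathcal Y$.*
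5. *$\mathcal X$ has a small dense full subcategory that contains the terminal object and is point-connected.*
6. *$\mathcal X$ is an accessible localisation of $\mathcal P(\mathcal O(\mathcal K))$ for a set $\mathcal K$ of strongly connected small categories.*

*When these hold, the weak equivalences in (1) may be chosen to be those of a left proper combinatorial model structure.*

*Proof.* Composing with Clarke's morphism of AWFS gives (1)⇒(2). Under (2), the twisted coreflection $\delta_1$ is a trivial cofibration, which gives (3). The implication (3)⇒(4) is Proposition 4, (4)⇒(5) is Proposition 6, and (5)⇒(6) is Theorem 16. The implication (6)⇒(1) and the last sentence follow from Section 5.2. ∎

In case (1), each split coreflection $X\to X\times\mathbf 2$ is a trivial cofibration. Functors related by a natural transformation therefore agree in the homotopy category.

**Corollary 21.** *The conditions of Theorem 20 hold for spaces, orbispaces, parametrised spectra, and every pointed presentable ∞-category. They fail for the ∞-category of small ∞-categories, and for genuine $G$-spaces when $G$ is a non-trivial finite group.*

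*Proof.* Spaces and orbispaces satisfy (6), with $\mathcal K=\{\mathbf 1\}$ and with $\mathcal K$ a set of representatives of the finite groups. A pointed ∞-category is point-connected.

The space of points of a parametrised spectrum is its base. So parametrised spectra form $\mathrm{Fam}(\mathcal Y)$, where $\mathcal Y$ consists of those with connected base.

Under (4), an object without points is initial, and an object whose space of points has several components is a non-trivial coproduct. The free orbit $G/e$ violates the first statement, and the ∞-category $\mathbf 2$ violates the second. ∎

**Remark 22.** Proposition 19 does not follow merely from the good behaviour of pushouts along coreflections. Pushouts along Dwyer maps are homotopy pushouts too, yet no model structure with Thomason's weak equivalences has all Dwyer maps as cofibrations.

Indeed, every category would then be cofibrant. Take a fibrant $X$ with $|X|\simeq K(\mathbb Z/2,2)$. Let $G$ be the finitary alternating group on an infinite set larger than the set of arrows of $X$. Since $G$ is simple, every functor $G\to X$ is constant. But $H^2(G;\mathbb Z/2)\neq0$, so some map $G\to X$ in the homotopy category is not represented by a functor.

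## 6. Directions for future work

### Refinements of Thomason's theory

The localisation in Lemma 15 contracts the categories $Kj$, whose nerves are not contractible. Which ∞-categories arise if every weak equivalence is also required to be a Thomason equivalence? Spaces and orbispaces both do.

### The left classes

The algebraic fibrations in Proposition 19 are split opfibrations with chosen lifts, but their coalgebras are known only abstractly. Already for the homotopy theory of spaces, it would be useful to have a direct description comparable to that of twisted coreflections.

### Bifibrations

Split reflections are also inverted by $\Phi$. Can they be made trivial cofibrations at the same time, so that the algebraic fibrations are split bifibrations? The method of Lemma 18 would require control of Dwyer maps under the free bifibration construction.
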